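# The volume ratio of two convex bodies: below the $\sqrt{n\log n}$ barrier

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that $\operatorname{vr}(K,L)\le C\sqrt n\,(\log n)^{1/4}(\log\log n)^{3/4}$ for all convex bodies $K,L\subset\mathbb R^n$. The best previous bound was $C\sqrt{n\log n}$, which is the limit of what a typical random rotation can give. We use instead a Gaussian matrix conditioned on a rare convex event. The main step is a small-ball version of Chevet's inequality.

## 1. Introduction

The volume ratio of convex bodies $K,L\subset\mathbb R^n$ is
$$
\operatorname{vr}(K,L)=\inf\Big\{\big(|K|/|T(L)|\big)^{1/n}:\ T\text{ affine and invertible},\ T(L)\subset K\Big\}.
$$

**Previous results.** Giannopoulos and Hartzoulaki [GH] proved that $\operatorname{vr}(K,L)\le C\sqrt n\log(n+1)$. In August 2026, Galicer, Merzbacher and Pinasco [GMP26] improved this to
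$$
\operatorname{vr}(K,L)\le C\sqrt{n\log(n+1)},\tag{1}
$$
using results of Bizeul and Klartag [BK] and of Letwin [Le]. They note that (1) can also be derived from the optimal mean-width estimates of Bizeul [Bi] or of Paouris and Pathak [PP]. To our knowledge, (1) is the best general bound so far; see also [Li]. In the other direction, for every $K$ there is an $L$ with $\operatorname{vr}(K,L)\ge c\sqrt n$ [GMP21].

**New results.** We lower the exponent of the logarithm from $1/2$ to $1/4+o(1)$.

**Theorem 1.** *There is an absolute constant $C$ such that, for all $n\ge3$ and all convex bodies $K,L\subset\mathbb R^n$,*
$$
\operatorname{vr}(K,L)\le C\sqrt n\,(\log n)^{1/4}(\log\log n)^{3/4}.
$$

We do not settle whether $\operatorname{vr}(K,L)\le C\sqrt n$ always holds.

The proofs in [GH] and [GMP26] bound the expected norm of a random operator by Chevet's inequality. As observed in [GMP26], a typical rotation loses a factor $\sqrt{\log n}$ already for the cube and the cross-polytope. We therefore look for an atypical operator.

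Throughout, $g$ is a standard Gaussian vector in $\mathbb R^n$ with law $\gamma$, and $G$ is an $n\times n$ matrix with independent standard Gaussian entries. For a bounded set $U\subset\mathbb R^n$ put
$$
w(U)=\mathbb E\sup_{x\in U}|\langle x,g\rangle|,\qquad \operatorname{rad}(U)=\sup_{x\in U}|x|.
$$
Fix $C_0\ge1$. Call an origin-symmetric convex body $A$ **regular** if
$$
A\subset B_2^n\qquad\text{and}\qquad w(A\cap\rho B_2^n)\le C_0\sqrt{\log(en\rho^2)}\quad\text{for all }\rho\ge n^{-1/2}.\tag{2}
$$
For regular $A$ and $B$, Chevet's inequality bounds $\mathbb E\sup_{a\in A,b\in B}|\langle a,Gb\rangle|$ by $C\sqrt{\log n}$. This is sharp for $A=B=B_1^n$. Theorem 1 follows from the next estimate.

**Theorem 2.** *There are $C$ and $n_0$, depending only on $C_0$, such that for $n\ge n_0$ and all regular $A,B\subset\mathbb R^n$,*
$$
\mathbb P\Big(\sup_{a\in A,\,b\in B}|\langle a,Gb\rangle|\le C(\log n)^{1/4}(\log\log n)^{3/4}\Big)\ge\exp\Big(-\frac{n^2}{\log n}\Big).
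$$

**Outline.** The main ingredient is a decomposition result, Proposition 5. It shows that a large finite subset of a regular body lies within distance $2\delta$ of the convex hull of a low-dimensional ball and relatively few vectors of length $O(1/\delta)$. The Gaussian correlation inequality lets us force $G$ to behave well on all these vectors at once. The errors are handled by chaining and contribute $O(\delta\sqrt{\log n})$. Balancing $1/\delta$ against $\delta\sqrt{\log n}$ gives the exponent $1/4$.

Several classical ideas enter the proof. The use of Gaussian correlation to find atypical objects follows Gluskin [Gl]. Lemma 4 uses the second-moment method for Gaussian mixtures, as in [IS]. The iteration in Proposition 5 uses the step of Frank and Wolfe [FW], with reweighting as in boosting. Identity (8) is a discrete form of Bony's paraproduct decomposition [Bo].

## 2. Results used without proof

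**(A) Regular position** (Paouris and Pathak [PP]). Write $\operatorname{vrad}(K)=(|K|/|B_2^n|)^{1/n}$, and let $M^*$ be the spherical mean of the support function. For every convex body $K\subset\mathbb R^n$ there is $T\in SL(n)$ such that $\operatorname{diam}(TK)\le C\sqrt n\operatorname{vrad}(K)$ and
$$
M^*\big(T(K-x)\cap r\operatorname{vrad}(K)B_2^n\big)\le C\operatorname{vrad}(K)\sqrt{\log(er^2)}\qquad(x\in K,\ r\ge1).
$$
Here $C\ge1$ is an absolute constant.

Take $K$ symmetric and $x=0$, rescale so that $\operatorname{vrad}(K)=1/(C\sqrt n)$, and use $w\le\sqrt n\,M^*$. This gives an absolute constant $C_0$ for which:

> every origin-symmetric convex body has a regular linear image $A$ with $|A|^{1/n}\ge c/n$.

**(B) Gaussian correlation** (Royen [Ro]). If $Q_1,\dots,Q_m$ are closed, convex, origin-symmetric sets and $\mu$ is a centered Gaussian measure, then $\mu(\bigcap_iQ_i)\ge\prod_i\mu(Q_i)$.

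**(C) Majorizing measures** (Talagrand [Ta]). Every nonempty bounded set $A\subset\mathbb R^n$ has nonempty subsets $X_j$, $j\ge0$, with $\#X_j\le2^{2^j}$ and
$$
\sup_{a\in A}\sum_{j\ge0}2^{j/2}\operatorname{dist}(a,X_j)\le Cw(A).
$$

**(D) Chevet's inequality** (see [AGM]). For bounded $U,V\subset\mathbb R^n$,
$$
\mathbb E\sup_{x\in U,\,x'\in V}|\langle x,Gx'\rangle|\le C\big(\operatorname{rad}(U)w(V)+\operatorname{rad}(V)w(U)\big).
$$

We also use two standard Gaussian facts. For a symmetric convex body $Q$,
$$
e^{-|x|^2/2}\gamma(Q)\le\gamma(x+Q)\le\gamma(Q).\tag{3}
$$
For a nonnegative $1$-Lipschitz function $f$ with median $m$, Gaussian isoperimetry gives $(\mathbb Ef(g)^2)^{1/2}\le m+1$.

From now on $\Lambda=\log n$. Constants depend at most on $C_0$, and $n$ is assumed larger than such a constant.

## 3. Gaussian estimates for a regular body

**Lemma 3.** *There is a constant $C_1\ge1$ such that, for every regular $A$ and $2\le s\le\Lambda/2$,*

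*(a)* $\ \mathbb E\operatorname{dist}(g,C_1\sqrt s\,A^\circ)^2\le ne^{-s}$;

*(b)* $\ \gamma(C_1\sqrt s\,A^\circ)\ge\exp(-ne^{-s})$.

Part (b) is an instance of the known connection between small-ball probabilities, covering numbers and local widths [KL, Mo]. We give a direct proof.

*Proof.* Choose $M\ge1$ with $2C_0\sqrt{5+2\log M}\le M$. For $s\ge1$ put
$$
Q_s=M\sqrt s\,A^\circ+\sqrt n\,e^{-s}B_2^n .
$$
With $\rho=Me^{2s}/\sqrt n$, condition (2) gives $2w(A\cap\rho B_2^n)\le M\sqrt s$. By Markov's inequality, $M\sqrt s\,(A\cap\rho B_2^n)^\circ$ has Gaussian measure at least $1/2$. This set is contained in $Q_s$, because $(A\cap\rho B_2^n)^\circ\subset A^\circ+\rho^{-1}B_2^n$. Hence
$$
\gamma(Q_s)\ge\tfrac12\qquad\text{for all }s\ge1.\tag{4}
$$

Now fix $2\le s\le\Lambda/2$ and put $h=\sqrt n\,e^{-s}\ge1$. By (4), the $1$-Lipschitz function $\operatorname{dist}(\cdot,M\sqrt sA^\circ)$ has a median at most $h$. Its second moment is therefore at most $(h+1)^2\le4h^2\le ne^{-s}$. This proves (a) for any $C_1\ge M$.

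For (b), let $Q$ be any symmetric convex body with $\gamma(Q)\ge1/2$. By (3), a maximal disjoint family of translates of $Q$ with centers in $uB_2^n$ has at most $2e^{u^2/2}$ members. So $uB_2^n$ is covered by at most $2e^{u^2/2}$ translates of $2Q$.

Apply this with $Q=Q_{s+j+2}$ and $u=2he^{-j}$, and dilate by $e^{-j}/2$. We find that $he^{-2j}B_2^n$ is covered by at most $2\exp(2h^2e^{-2j})$ translates of
$$
Me^{-j}\sqrt{s+j+2}\;A^\circ+he^{-2(j+1)}B_2^n .
$$
Iterate for $j=0,\dots,m-1$, where $m=\lceil\Lambda\rceil$. The last ball satisfies $he^{-2m}B_2^n\subset B_2^n\subset A^\circ$. Thus, for a suitable $C_1\ge M$, the set $Q_s$ is covered by at most $2^me^{3h^2}$ translates of $C_1\sqrt sA^\circ$. By (3) and (4),
$$
\gamma(C_1\sqrt sA^\circ)\ge2^{-m-1}e^{-3h^2}.
$$
Finally, $3h^2\le\frac12ne^{-s}$ and $(m+1)\log2\le\frac12\sqrt n\le\frac12ne^{-s}$. This proves (b). ∎

## 4. A decomposition of regular bodies

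We fix the parameters
$$
t=\lceil20\log\Lambda\rceil,\qquad \delta=t^{3/4}\Lambda^{-1/4},\qquad \tau=C_1\sqrt{2t},\qquad \mathcal S=\{s\in\mathbb Z:\ t\le s\le\Lambda/8\}.
$$
For large $n$ they satisfy
$$
e^t\ge\Lambda^{20},\qquad t\le\Lambda/8,\qquad \Lambda^{-1/4}\le\delta\le1,\qquad 16\tau^2/\delta^2\le\Lambda/8.\tag{5}
$$

Suppose that each point $a$ of a subset of a regular body comes with a vector $y_a$ for which $\langle a,y_a\rangle$ is large. The next lemma says that the vectors $y_a$ cannot be almost uncorrelated with each other.

**Lemma 4.** *Let $A$ be regular and let $\pi$ be a probability measure on a finite set $\Omega\subset A$. Let $(y_a)_{a\in\Omega}$ be vectors such that*
$$
|y_a|^2\le\frac\Lambda8,\qquad \int\langle y_a,x\rangle^2\,d\pi(a)\le\frac{\Lambda^{11}}n|x|^2\quad\text{for all }x\in\mathbb R^n.
$$
*Let $\Omega_0$ be the set of $a\in\Omega$ that satisfy both of the following:*

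*(i)* $\ \langle a,y_a\rangle\ge2\tau$;

*(ii)* $\ \pi\{a':|\langle y_a,y_{a'}\rangle|\ge s\}\le e^{-2s}/n$ *for every* $s\in\mathcal S$.

*Then $\pi(\Omega_0)\le1/2$.*

*Proof.* Let $P$ be the nearest-point projection onto $\tau A^\circ$, and let $R(x)=x-P(x)$. The map $R$ is odd, so $\mathbb ER(g)=0$. By Lemma 3(a), $\mathbb E|R(g)|^2\le ne^{-2t}$. Put
$$
H_a(x)=e^{\langle y_a,x\rangle-|y_a|^2/2}-1,\qquad\text{so that}\qquad \mathbb E\,H_a(g)H_{a'}(g)=e^{\langle y_a,y_{a'}\rangle}-1 .
$$

Let $a\in\Omega_0$. For every $x$ we have $\langle a,R(x)\rangle\ge\langle a,x\rangle-\tau$. By (i) and the Gaussian shift formula,
$$
\tau\le\mathbb E\langle a,R(g+y_a)\rangle=\mathbb E\big[\langle a,R(g)\rangle H_a(g)\big].
$$
Integrate over $\Omega_0$ and apply the Cauchy–Schwarz inequality. This gives
$$
\tau^2\pi(\Omega_0)^2\le ne^{-2t}\,\Theta,\tag{6}
$$
where
$$
\Theta=\mathbb E\Big|\int_{\Omega_0}H_a(g)\,a\,d\pi(a)\Big|^2=\iint_{\Omega_0^2}\langle a,a'\rangle\big(e^{\langle y_a,y_{a'}\rangle}-1\big)\,d\pi(a)\,d\pi(a').
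$$

Write $\beta=\Lambda^{11}/n$ and $e^x-1=x+\psi(x)$. Then $0\le\psi(x)\le\min(x^2,1)e^{|x|}$.

The hypothesis on second moments implies $|\int f(a)y_a\,d\pi|^2\le\beta\int f^2d\pi$ for every real function $f$. Hence, with $(e_i)$ the standard basis, the linear term contributes to $\Theta$ the amount
$$
\sum_{i=1}^n\Big|\int_{\Omega_0}\langle a,e_i\rangle\,y_a\,d\pi(a)\Big|^2\le\beta\int|a|^2d\pi\le\beta .
$$

For the other term, fix $a\in\Omega_0$. If $|\langle y_a,y_{a'}\rangle|\ge t$, then the integer part of $|\langle y_a,y_{a'}\rangle|$ lies in $\mathcal S$. Thus (ii) gives
$$
\int\psi(\langle y_a,y_{a'}\rangle)\,d\pi(a')\le e^t\beta|y_a|^2+\sum_{s\in\mathcal S}e^{s+1}\frac{e^{-2s}}n\le\frac{e^t\beta\Lambda}8+\frac1n .
$$

Since $|\langle a,a'\rangle|\le1$, we obtain $\Theta\le e^t\Lambda^{12}/n$. Now (6) gives $\tau^2\pi(\Omega_0)^2\le e^{-t}\Lambda^{12}\le\Lambda^{-8}$, and the lemma follows. ∎

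**Proposition 5.** *Let $A$ be regular and let $X\subset A$ be a finite set with $\log\#X\le\Lambda^3$. Then there are a subspace $E$ and finite sets $D_s$, $s\in\mathcal S$, with*
$$
\dim E\le\frac n{\Lambda^3},\qquad \#D_s\le ne^{3s},\qquad D_s\subset\frac{16\tau^2}{\delta s}B_2^n,
$$
*such that $X\subset Z+2\delta B_2^n$, where*
$$
Z=\operatorname{conv}\Big((E\cap2B_2^n)\cup\bigcup_{s\in\mathcal S}(D_s\cup-D_s)\Big).
$$

*Proof.* Start with $E=\{0\}$ and $D_s=\varnothing$, and enlarge them in rounds. Every vector added to $D_s$ will obey the stated bound on its length. So at all times $Z\subset\ell B_2^n$, where
$$
\ell=\frac{16\tau^2}{\delta t}=\frac{32C_1^2}\delta .
$$

For $a\in X$, let $p_a$ be the nearest point to $a$ in the current set $Z$. Put
$$
r_a=a-p_a,\qquad \varphi(a)=(|r_a|^2-\delta^2)_+,\qquad \Phi=\sum_{a\in X}\varphi(a).
$$
Since $0\in Z$, we have $\varphi(a)\le1$. If $\Phi\le\delta^2$, then $|r_a|\le2\delta$ for all $a$, and we stop.

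Otherwise let $\Omega=\{a:\varphi(a)>0\}$ and $\pi(\{a\})=\varphi(a)/\Phi$. The nearest-point property and $0\in Z$ give $\langle r_a,p_a\rangle\ge0$, so $\langle r_a,a\rangle\ge|r_a|^2$. For $a\in\Omega$ define
$$
u_a=\frac{r_a}{\langle r_a,a\rangle}.\qquad\text{Then}\qquad\langle u_a,a\rangle=1,\quad|u_a|\le\frac1{|r_a|}\le\frac1\delta .
$$

*Step 1: a criterion for progress.* Say that $a\in\Omega$ is *served* in this round if the enlarged set $Z$ contains a point $v$ with $\langle u_a,v\rangle\ge1$. In that case
$$
\langle r_a,v-p_a\rangle\ge\langle r_a,a-p_a\rangle=|r_a|^2\ge\delta^2 .
$$
Put $\theta=\delta^2/(4\ell^2)\in(0,1)$. The point $p_a+\theta(v-p_a)$ lies in the enlarged set, and
$$
|r_a-\theta(v-p_a)|^2\le|r_a|^2-2\theta\delta^2+4\theta^2\ell^2=|r_a|^2-\frac{\delta^4}{4\ell^2}\le|r_a|^2-\Lambda^{-2}.
$$
The last inequality holds for large $n$ because $\delta^6\ge\Lambda^{-3/2}$. So the new value of $\varphi(a)$ is at most
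$$
(\varphi(a)-\Lambda^{-2})_+\le(1-\Lambda^{-2})\varphi(a).
$$
At points that are not served, $\varphi$ does not increase.

*Step 2: one round.* The matrix $\int u_a\otimes u_a\,d\pi$ has trace at most $\delta^{-2}\le\Lambda$. Let $F$ be the span of its eigenvectors with eigenvalue greater than $\Lambda^{10}/n$. Then $\dim F\le n/\Lambda^9$. Put
$$
y_a=4\tau P_{F^\perp}u_a ,
$$
where $P_{F^\perp}$ is the orthogonal projection. By (5), these vectors satisfy the hypotheses of Lemma 4. Let $\Omega_0$ be the set defined there.

Replace $E$ by $E+F$. For each $s\in\mathcal S$, draw $\lceil ne^{2s}\rceil$ independent points $a'$ with law $\pi$, and add the vectors $4\tau y_{a'}/s$ to $D_s$. Their lengths are at most $16\tau^2/(\delta s)$.

We claim that each $a\in\Omega\setminus\Omega_0$ is served with probability at least $1/2$.

- Suppose that (i) fails. Then $\langle a,P_{F^\perp}u_a\rangle<1/2$, so $|P_Fu_a|\ge\langle a,P_Fu_a\rangle>1/2$. The point $v=2P_Fu_a/|P_Fu_a|$ serves $a$.
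- Suppose that (ii) fails for some $s$. With probability at least $1-e^{-1}$, one of the points $a'$ drawn for this $s$ satisfies $|\langle y_a,y_{a'}\rangle|\ge s$. Since $y_{a'}\in F^\perp$, we have $\langle u_a,4\tau y_{a'}/s\rangle=\langle y_a,y_{a'}\rangle/s$. So one of the points $\pm4\tau y_{a'}/s$ serves $a$.

By Lemma 4, $\pi(\Omega\setminus\Omega_0)\ge1/2$. Hence there is an outcome in which the served points have $\pi$-measure at least $1/4$. Fix such an outcome. By Step 1, the round multiplies $\Phi$ by at most $1-1/(4\Lambda^2)$.

*Step 3: counting.* Initially $\Phi\le\#X\le e^{\Lambda^3}$. So the process stops after at most $\Lambda^6$ rounds. At that time $\dim E\le\Lambda^6\cdot n/\Lambda^9=n/\Lambda^3$. Also $\#D_s\le2\Lambda^6ne^{2s}\le ne^{3s}$, since $e^s\ge\Lambda^{20}$. ∎

The set $Z$ can be paired with an entire regular body at a small cost in probability.

**Lemma 6.** *Let $Z$ be as in Proposition 5 and let $B$ be regular. With $C_2=64C_1^3$,*
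$$
\mathbb P\Big(\sup_{z\in Z,\,b\in B}|\langle z,Gb\rangle|\le\frac{C_2\sqrt t}\delta\Big)\ge\exp\Big(-\frac{3n^2}{\Lambda^2}\Big).
$$

*Proof.* For a nonzero $v\in D_s$, the vector $G^{\mathsf T}v/|v|$ is standard Gaussian. Apply Lemma 3(b) to $B$ with $4s$ in place of $s$. The event
$$
\sup_{b\in B}|\langle v,Gb\rangle|\le2C_1\sqrt s\,|v|
$$
has probability at least $\exp(-ne^{-4s})$. Its right-hand side is at most $32C_1\tau^2/(\delta\sqrt s)\le C_2\sqrt t/\delta$. The product of these probabilities over all $s$ and $v$ is at least
$$
\exp\Big(-\sum_{s\ge t}ne^{3s}\cdot ne^{-4s}\Big)\ge\exp(-n^2/\Lambda^2).
$$

Next let $f_1,\dots,f_d$ be an orthonormal basis of $E$. The $nd$ coordinates of the vectors $G^{\mathsf T}f_i$ are independent standard Gaussians. They all lie in $[-1/n,1/n]$ with probability at least $(2n)^{-nd}\ge\exp(-2n^2/\Lambda^2)$. On this event the restriction of $G^{\mathsf T}$ to $E$ has norm at most $1$. So $|\langle z,Gb\rangle|\le2$ for all $z\in E\cap2B_2^n$ and $b\in B$.

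All these events are closed, convex and symmetric in $G$. Apply (B). On their intersection, the required bound extends to all of $Z$ by convexity. ∎

## 5. Proof of Theorem 2

By (2) with $\rho=1$, we have $w(A),w(B)\le C\sqrt\Lambda$. Take sets $X_j\subset A$ and $Y_j\subset B$ as in (C). For $a\in A$ and $b\in B$, let $a_j\in X_j$ and $b_j\in Y_j$ be nearest points, and put $a_{-1}=b_{-1}=0$. Then
$$
\sum_{j\ge0}2^{j/2}|a_j-a_{j-1}|\le C\sqrt\Lambda,\qquad|a-a_j|\le C2^{-j/2}\sqrt\Lambda,\tag{7}
$$
and the same holds for $b$.

Let $J$ be the least integer with $2^J\ge\Lambda^2$. Then $J+2\le t$. The sets $X=\bigcup_{j\le J}X_j$ and $Y=\bigcup_{j\le J}Y_j$ have at most $e^{\Lambda^3}$ points each. Proposition 5 gives sets $Z_A,Z_B$ and maps $\alpha:X\to2\delta B_2^n$, $\eta:Y\to2\delta B_2^n$ such that
$$
x-\alpha(x)\in Z_A\quad(x\in X),\qquad x-\eta(x)\in Z_B\quad(x\in Y).
$$

Telescoping $\langle a_j,Gb_j\rangle$ gives
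$$
\langle a,Gb\rangle=S_1+S_2+S_3,\tag{8}
$$
where
$$
\begin{aligned}
S_1&=\sum_{j=0}^J\langle a_j,G(b_j-b_{j-1})\rangle+\langle a_J,G(b-b_J)\rangle,\\
S_2&=\sum_{j=1}^J\langle a_j-a_{j-1},Gb_{j-1}\rangle+\langle a-a_J,Gb_J\rangle,\\
S_3&=\langle a-a_J,G(b-b_J)\rangle .
\end{aligned}
$$
In each term of $S_1$ and $S_2$ we decompose only the factor that is not a difference. The resulting error terms are
$$
\begin{aligned}
S_1'&=\sum_{j=0}^J\langle\alpha(a_j),G(b_j-b_{j-1})\rangle+\langle\alpha(a_J),G(b-b_J)\rangle,\\
S_2'&=\sum_{j=1}^J\langle a_j-a_{j-1},G\eta(b_{j-1})\rangle+\langle a-a_J,G\eta(b_J)\rangle .
\end{aligned}
$$

**The main terms.** Let $\mathcal E_1$ be the event of Lemma 6 for $Z_A$, $B$ and $G$. Let $\mathcal E_2$ be the corresponding event for $Z_B$, $A$ and $G^{\mathsf T}$.

The difference $S_1-S_1'$ is a sum of $J+2$ terms $\langle z,Gx\rangle$ with $z\in Z_A$ and $x\in2B$. Similarly, $S_2-S_2'$ is a sum of $J+1$ terms $\langle x,Gz\rangle$ with $x\in2A$ and $z\in Z_B$. So on $\mathcal E_1\cap\mathcal E_2$, for all $a$ and $b$,
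$$
|S_1-S_1'|+|S_2-S_2'|\le\frac{4C_2t^{3/2}}\delta .\tag{9}
$$

**The error terms.** Define
$$
N(G)=\sup_{a\in A,\,b\in B}|S_1'+S_2'+S_3| .
$$
This is a seminorm in $G$, because none of the choices above depends on $G$. We claim that
$$
\mathbb E\,N(G)\le C_3\,\delta\sqrt\Lambda\tag{10}
$$
for a constant $C_3$.

For fixed $j$, the pair $(\alpha(a_j),\,b_j-b_{j-1})$ takes at most $2^{3\cdot2^j}$ values $(x,x')$. Let $\xi$ be the maximum of
$$
\frac{|\langle x,Gx'\rangle|}{2^{j/2}|x||x'|}
$$
over $j\le J$ and all such pairs of nonzero vectors, with $\xi=0$ if there are none. A union bound gives
$$
\mathbb P(\xi>u)\le2\sum_{j\ge0}2^{3\cdot2^j}e^{-2^{j-1}u^2},
$$
so $\mathbb E\xi\le C$. By (7), the sum over $j$ in $S_1'$ has absolute value at most
$$
2\delta\,\xi\sum_{j}2^{j/2}|b_j-b_{j-1}|\le C\xi\,\delta\sqrt\Lambda,
$$
uniformly in $a$ and $b$.

For the last term of $S_1'$, put $U=\alpha(X_J)$ and $V=\{b-b_J:b\in B\}\subset2B$. Using $\#U\le2^{2^J}$ and (7), we have
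$$
\operatorname{rad}(U)\le2\delta,\qquad w(U)\le C\delta\,2^{J/2},\qquad\operatorname{rad}(V)\le C2^{-J/2}\sqrt\Lambda,\qquad w(V)\le C\sqrt\Lambda .
$$
By (D), the expected supremum of this term is at most $C\delta\sqrt\Lambda$. Thus $\mathbb E\sup_{a,b}|S_1'|\le C\delta\sqrt\Lambda$. The same argument, with the roles of $A$ and $B$ exchanged, applies to $S_2'$.

Finally, (D) and (7) give
$$
\mathbb E\sup_{a,b}|S_3|\le C2^{-J/2}\Lambda\le C\le C\delta\sqrt\Lambda .
$$
This proves (10).

**Conclusion.** By Markov's inequality, the event $\mathcal E_3=\{N(G)\le2C_3\delta\sqrt\Lambda\}$ has probability at least $1/2$. The events $\mathcal E_1,\mathcal E_2,\mathcal E_3$ are closed, convex and symmetric. By (B) and Lemma 6,
$$
\mathbb P(\mathcal E_1\cap\mathcal E_2\cap\mathcal E_3)\ge\tfrac12e^{-6n^2/\Lambda^2}\ge e^{-n^2/\Lambda}.
$$
On this intersection, (8) and (9) give
$$
\sup_{a\in A,\,b\in B}|\langle a,Gb\rangle|\le\frac{4C_2t^{3/2}}\delta+2C_3\delta\sqrt\Lambda=(4C_2+2C_3)\,\Lambda^{1/4}t^{3/4}.
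$$
Since $t\le21\log\log n$, Theorem 2 follows. ∎

## 6. Proof of Theorem 1

The event in Theorem 2 is rare, so the typical size of $\det G$ says nothing about the matrices in it. The next lemma shows that a bounded perturbation of one of them has a large determinant.

**Lemma 7.** *Let $\mathcal E$ be a Borel set of $n\times n$ matrices with $\mathbb P(G\in\mathcal E)\ge e^{-n^2/\Lambda}$. Then there are $T\in\mathcal E$ and $O\in O(n)$ with $|\det(T+O)|^{1/n}\ge c\sqrt n$.*

*Proof.* Put $q=\lceil n/\Lambda\rceil$ and $m=4q<n$. Let $V(T)$ be the $(n-m)$-dimensional volume of the parallelepiped spanned by the first $n-m$ columns of $T$.

By Gram–Schmidt, $V(G)^2$ is a product of independent chi-square variables $\chi_j^2$ with $j=m+1,\dots,n$ degrees of freedom. For such $j$,
$$
\mathbb E(\chi_j^2)^{-q}=\prod_{i=1}^q\frac1{j-2i}\le\Big(\frac2j\Big)^q .
$$
Markov's inequality gives
$$
\mathbb P\Big(V(G)^2\le e^{-2n}\prod_{j=m+1}^n\frac j2\Big)\le e^{-2nq}<e^{-n^2/\Lambda}.
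$$
Hence some $T\in\mathcal E$ satisfies $V(T)^2\ge e^{-2n}2^{-n}\,n!/m!$. Since $m!\le n^m\le e^{8n}$, we get $V(T)\ge(c\sqrt n)^n$.

Let $\sigma_1\ge\dots\ge\sigma_n$ be the singular values of $T$, and write $T=O(T^{\mathsf T}T)^{1/2}$ with $O$ orthogonal. Then
$$
|\det(T+O)|=\prod_{i=1}^n(1+\sigma_i)\ge\sigma_1\cdots\sigma_{n-m}\ge V(T).\qquad∎
$$

*Proof of Theorem 1.* For bounded $n$ the theorem follows from (1), so we may assume that $n$ is large.

First let $K$ and $L$ be origin-symmetric. The volume ratio is unchanged when invertible linear maps are applied to $K$ and $L$ separately. By (A), we may therefore assume that $A=K^\circ$ and $B=L$ are regular, with
$$
|K^\circ|^{1/n}\ge c/n,\qquad|L|^{1/n}\ge c/n .
$$
The Blaschke–Santaló inequality $|K||K^\circ|\le|B_2^n|^2$ then gives $|K|^{1/n}\le C$.

Let $W=C(\log n)^{1/4}(\log\log n)^{3/4}$ be the bound in Theorem 2. Apply Lemma 7 to the event in that theorem, and put $S=T+O$. Since $A,B\subset B_2^n$,
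$$
|\langle a,Sb\rangle|\le W+1\qquad(a\in K^\circ,\ b\in L).
$$
Thus $S(L)\subset(W+1)K$, and
$$
\operatorname{vr}(K,L)\le\frac{(W+1)\,|K|^{1/n}}{|\det S|^{1/n}\,|L|^{1/n}}\le C\sqrt n\,(W+1).
$$

For general $K$ and $L$ we use the standard reduction, as in [GH]. Translate the bodies so that $K$ has barycenter $0$ and $0\in L$. Put $K_0=K\cap(-K)\subset K$ and $L_0=L-L\supset L$. Then $|K_0|\ge2^{-n}|K|$ by Milman and Pajor [MP], and $|L_0|\le4^n|L|$ by Rogers and Shephard [RS]. Hence $\operatorname{vr}(K,L)\le8\operatorname{vr}(K_0,L_0)$, and the symmetric case completes the proof. ∎

## References

- [AGM] S. Artstein-Avidan, A. Giannopoulos, V. D. Milman, *Asymptotic Geometric Analysis, Part I*, Amer. Math. Soc., 2015.
- [Bi] P. Bizeul, Optimal $MM^*$ bounds for convex bodies, arXiv:2607.29458.
- [BK] P. Bizeul, B. Klartag, Distances between non-symmetric convex bodies: optimal bounds up to polylog, arXiv:2510.20511.
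- [Bo] J.-M. Bony, Calcul symbolique et propagation des singularités pour les équations aux dérivées partielles non linéaires, *Ann. Sci. École Norm. Sup.* 14 (1981), 209–246.
- [FW] M. Frank, P. Wolfe, An algorithm for quadratic programming, *Naval Res. Logist. Quart.* 3 (1956), 95–110.
- [GH] A. Giannopoulos, M. Hartzoulaki, On the volume ratio of two convex bodies, *Bull. London Math. Soc.* 34 (2002), 703–707.
- [Gl] E. D. Gluskin, Extremal properties of orthogonal parallelepipeds and their applications to the geometry of Banach spaces, *Math. USSR-Sb.* 64 (1989), 85–96.
- [GMP21] D. Galicer, M. Merzbacher, D. Pinasco, Asymptotic estimates for the largest volume ratio of a convex body, *Rev. Mat. Iberoam.* 37 (2021), 2347–2372.
- [GMP26] D. Galicer, M. Merzbacher, D. Pinasco, An improved volume ratio bound via isotropic positions, arXiv:2608.02825.
- [IS] Yu. I. Ingster, I. A. Suslina, *Nonparametric Goodness-of-Fit Testing Under Gaussian Models*, Springer, 2003.
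- [KL] J. Kuelbs, W. V. Li, Metric entropy and the small ball problem for Gaussian measures, *J. Funct. Anal.* 116 (1993), 133–157.
- [Le] B. Letwin, The KLS constant is $O(\log^{1/4}n)$, arXiv:2607.24164.
- [Li] A. E. Litvak, A remark on projection outer volume ratio, arXiv:2610.09562.
- [Mo] J. Mourtada, Quantitative characterization of Gaussian small ball probabilities, arXiv:2611.17071.
- [MP] V. D. Milman, A. Pajor, Entropy and asymptotic geometry of non-symmetric convex bodies, *Adv. Math.* 152 (2000), 314–335.
- [PP] G. Paouris, R. Pathak, Optimal mean width and metric entropy estimates for convex bodies, arXiv:2607.29522.
- [Ro] T. Royen, A simple proof of the Gaussian correlation conjecture extended to some multivariate gamma distributions, *Far East J. Theor. Stat.* 48 (2014), 139–145.
- [RS] C. A. Rogers, G. C. Shephard, The difference body of a convex body, *Arch. Math.* 8 (1957), 220–233.
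- [Ta] M. Talagrand, *Upper and Lower Bounds for Stochastic Processes*, 2nd ed., Springer, 2021, Theorem 2.10.1.
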